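\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MRes}{\text{MRes}}
\newcommand{\MResE}{\text{MResW}_{\exists}}
\newcommand{\MResA}{\text{MResW}_{\forall}}
\newcommand{\MResW}{\text{MResW}_{\exists\forall}}
\newcommand{\MResR}{\text{MRes-}\mathcal{R}}
\newcommand{\QRes}{\text{QRes}}
\newcommand{\QURes}{\text{QURes}}
\newcommand{\LDQRes}{\text{LD-QRes}}
\newcommand{\LQU}{\text{LQU-Res}}
\newcommand{\LQUp}{\text{LQU}^{+}\text{-Res}}
\newcommand{\ExpRes}{\forall\text{Exp}{+}\text{Res}}
\newcommand{\QCP}{\text{CP}{+}\forall\text{Red}}
\newcommand{\IR}{\text{IR}}
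\newcommand{\IRM}{\text{IRM}}
\newcommand{\CR}{\text{CR}}
\newcommand{\Chk}{\text{Check}}
\newcommand{\ES}{\text{EdgeSum}}
\newcommand{\Pairs}{\text{Pairs}}
\newcommand{\Mon}{\text{Mon}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Merge Resolution Does Not Simulate Q-Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Merge Resolution (MRes) is a refutation system for quantified Boolean formulas (QBFs) whose lines carry partial countermodels. Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood proved an exponential lower bound for it. Their formulas have unbounded quantifier alternation, are also hard for long-distance Q-resolution, and become easy once MRes is given a weakening rule.

We prove exponential lower bounds for formulas that have a \emph{single universal variable} and \emph{linear-size tree-like} refutations in Q-resolution and in $\ExpRes$. First, the Completion Principle formulas require $2^n$ lines in unrestricted MRes, as those authors conjectured. Second, we obtain bounds of the form $2^{\Omega(N)}$, where $N$ is the length of the formula, for two extensions of MRes that had no known genuine lower bound: MRes with clause and strategy weakening, and the family $\MResR$, which compares strategies semantically. It follows that MRes and these extensions are incomparable with each of the standard reduction-based and expansion-based QBF resolution systems.
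\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{QBF proof complexity} compares the methods that solvers use to refute quantified Boolean formulas. Most of these methods extend resolution, and they differ in their treatment of universal variables. The \emph{reduction-based} systems delete universal literals when the prefix permits it. The basic one is $\QRes$ \cite{KKF95}, which is strengthened by $\QURes$ \cite{VG12}, $\LDQRes$ \cite{BJ12}, $\LQU$ and $\LQUp$ \cite{BWJ14}, and by the cutting planes system $\QCP$ \cite{BCMS18}. The \emph{expansion-based} systems $\ExpRes$ \cite{JM15}, $\IR$ and $\IRM$ \cite{BCJ19} instead instantiate the universal variables.

\emph{Merge Resolution} ($\MRes$), due to Beyersdorff, Blinkhorn and Mahajan \cite{BBM21}, takes a third route. A line consists of an existential clause and, for each universal variable, a branching program called a \emph{merge map}. A resolution step may join two merge maps by branching on the pivot, if the prefix allows this. Otherwise the two maps must be isomorphic, or one must be trivial. The resulting system is strong: none of the systems above simulates it \cite{BBM21,MS24}. It is in turn simulated by extended Frege with universal reduction \cite{ChS24}.

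Much less is known about its limitations. Beyersdorff, Blinkhorn, Mahajan, Peitl and Sood \cite{BBMPS} proved several lower bounds for tree-like and regular $\MRes$, and one for the full system: the formulas $\text{KBKF-lq}_n$ need $2^n$ lines. These formulas have $n$ universal blocks and length $\Theta(n^2)$. They are easy for $\QURes$, so $\MRes$ does not simulate $\QURes$. But they are hard for $\LDQRes$ and for $\IRM$, and so the comparison with the weaker systems stayed open. The authors of \cite{BBMPS} asked whether any formula is easy for $\LDQRes$ and hard for $\MRes$. They proposed the Completion Principle formulas $\CR_n$ as a candidate, and proved these hard for regular refutations.

Two extensions of $\MRes$ have been studied since. Mahajan and Sood \cite{MS24} add \emph{strategy weakening}, \emph{existential clause weakening}, or both, which gives the systems $\MResA$, $\MResE$ and $\MResW$. The KBKF-lq bound survives in $\MResA$, but it fails in $\MResE$, where those formulas have short refutations. Chede and Shukla \cite{CS23}, building on \cite{BPS21}, replace the isomorphism test by semantic consistency and allow any representation of strategies. They prove that $\CR_n$ is hard for \emph{regular} refutations in this family $\MResR$. To our knowledge, the only lower bounds available for $\MResE$, $\MResW$ and unrestricted $\MResR$ were those inherited from propositional resolution.

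We answer the question of \cite{BBMPS} and prove lower bounds for all these systems. Every formula we use has a prefix $\exists X\,\forall z\,\exists T$ with one universal variable $z$. Below, $N$ is the length of the formula, that is, its number of literal occurrences.

\smallskip\noindent
\textbf{(A) The Completion Principle is hard for full $\MRes$.}
Every $\MRes$ refutation of $\CR_n$ has at least $2^n$ lines, even with strategy weakening (Theorem~\ref{thm:CR}). This confirms the conjecture of \cite{BBMPS}. The reason is that isomorphism fixes the order in which a strategy reads its inputs. An adversary therefore knows in advance which variable will be read last.

\smallskip\noindent
\textbf{(B) Lower bounds in the presence of weakening.}
\begin{enumerate}
\item The EdgeSum formulas have linear-size tree-like refutations in $\QRes$ and $\ExpRes$, but need $2^{\Omega(N)}$ lines in $\MResW$ (Theorem~\ref{thm:ES}). This is our main result. Merge maps are branching programs with no bound on repeated queries, and no exponential lower bounds are known for that model. We show, however, that if every clause contains the universal variable, then the final merge map must be correct also on its \emph{inconsistent} paths, with respect to the last value read for each variable (Lemma~\ref{lem:paths}). Such programs can be attacked like read-once programs.
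\item This argument uses the usual convention that clauses are not tautological. The separation persists without the convention, with a smaller exponent and with dag-like upper bounds (Theorem~\ref{thm:Mon}).
\end{enumerate}

\noindent
\textbf{(C) A lower bound for semantic comparison of strategies.}
The Pairs formulas also have linear-size tree-like refutations in $\QRes$ and $\ExpRes$. They need $2^{\Omega(N)}$ lines in every system of the family $\MResR$ (Theorem~\ref{thm:Pairs}). No regularity is assumed.

\smallskip
Table~\ref{tab:results} compares these bounds with the earlier ones. The bounds in (A) and (B) hold for the number of merge steps alone. They are therefore \emph{genuine} QBF lower bounds in the sense of \cite{BBMPS} (see also \cite{BHP20}): they survive when purely propositional subderivations are collapsed to single steps. For (C) we claim only a bound on the number of lines. The short $\QRes$ refutations show that this bound is not inherited from propositional resolution either.

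\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Formulas & Hard for & Bound & Easy for & Source\\
\midrule
KBKF-lq & $\MRes$, $\MResA$ & $2^{\Omega(\sqrt N)}$ & $\QURes$ & \cite{BBMPS,MS24}\\
$\CR_n$ & regular $\MRes$, regular $\MResR$ & $2^{\Omega(n)}$ & tree-like $\QRes$ & \cite{BBMPS,CS23}\\
\midrule
$\CR_n$ & $\MRes$, $\MResA$ & $2^{n}$ & tree-like $\QRes$ & Theorem~\ref{thm:CR}\\
EdgeSum & $\MResW$ & $2^{\Omega(N)}$ & tree-like $\QRes$ & Theorem~\ref{thm:ES}\\
Mon & $\MResW$ with tautologies & $2^{N^{\Omega(1)}}$ & $\QRes$ & Theorem~\ref{thm:Mon}\\
Pairs & $\MResR$ & $2^{\Omega(N)}$ & tree-like $\QRes$ & Theorem~\ref{thm:Pairs}\\
\bottomrule
\end{tabular}
\caption{Earlier and new lower bounds. All formulas except KBKF-lq are also easy for $\ExpRes$.}
\label{tab:results}
\end{table}

Several of our tools come from earlier work. Walking down a refutation under an assignment, and counting the wide clauses that are reached, is used in \cite{PSS19,BBMPS}. Splicing two paths at a common node is the classical method for read-once branching programs \cite{BRS93}, and matchings across a cut are used for this purpose by Razgon \cite{Raz16}. Theorem~\ref{thm:Mon} is a monotone interpolation argument in the style of \cite{Kra97,BCMS17}, and rests on the depth lower bound of Raz and McKenzie \cite{RM99}.

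\paragraph{Organization of this paper.}
Section~\ref{sec:prelim} defines the proof systems. Section~\ref{sec:lb} contains the lower bounds, and Section~\ref{sec:rel} derives the separations. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and treat a clause both as a disjunction and as a set of literals. Clauses are non-tautological, and a step that would produce a tautology is not allowed. This convention is used in \cite{BBMPS} and is built into the weakening rule of \cite{MS24}. We drop it only where we say so.

Let $C_0$ and $C_1$ be clauses with $y\in C_0$ and $\ol y\in C_1$. Their \emph{resolvent} on the \emph{pivot} $y$ is
\[
C=(C_0\setminus\{y\})\cup(C_1\setminus\{\ol y\}).
\]
We call $C_c$, or the line containing it, the \emph{$c$-antecedent}. Thus $C_c$ consists of literals of $C$ and of the pivot literal that is false when $y=c$. For an assignment $\sigma$, the \emph{$\sigma$-antecedent} is the $\sigma(y)$-antecedent.

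\subsection{Quantified Boolean formulas}

We only need QBFs of the form
\[
\Phi=\exists X\,\forall z\,\exists T.\ \phi,
\]
where the matrix $\phi$ is a CNF and $z$ is a single variable. We state all definitions for this case. For $b\in\{0,1\}$, let $\phi_b$ be the CNF over $X\cup T$ obtained by setting $z=b$. A \emph{countermodel} is a function $h\colon\{0,1\}^X\to\{0,1\}$ such that, for every $\alpha$, no extension of $\alpha$ to $T$ satisfies $\phi_{h(\alpha)}$. The QBF is false exactly when it has a countermodel.

On such formulas, $\QRes$ uses resolution on existential pivots and \emph{reduction}, which deletes $z$ or $\ol z$ from a clause that has no variable of $T$. An $\ExpRes$ refutation is a resolution refutation of $\phi_0\wedge\phi_1$, where the two conjuncts use separate copies of $T$. In every system, the \emph{size} of a refutation is its number of lines.

\subsection{Merge Resolution and its extensions}

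A \emph{merge map} is a directed acyclic graph in which every node is reachable from a root. Each sink is labelled $0$, $1$ or $*$. Each inner node is labelled by a variable of $X$, which it \emph{queries}, and has two outgoing edges, labelled $0$ and $1$. A map with one node is \emph{simple}, and we identify it with its label. The simple map $*$ is \emph{trivial}. We write $M[p]$ for the map formed by the nodes reachable from $p$, and $M\simeq M'$ if there is an isomorphism that preserves all labels.

\begin{definition}[\cite{BBM21}]
A line of $\MRes$ is a pair $(C,M)$ of a clause over $X\cup T$ and a merge map. There are two rules.
\begin{enumerate}
\item \emph{Axiom.} The clause $C$ is the existential part of a clause $K$ of $\phi$. The map $M$ is $0$ if $z\in K$, is $1$ if $\ol z\in K$, and is $*$ otherwise.
\item \emph{Resolution.} From $(C_0,M_0)$ and $(C_1,M_1)$ derive $(C,M)$, where $C$ is the resolvent on a pivot $y$ and $M$ is obtained in one of two ways.
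\begin{itemize}
\item \emph{Select:} $M=M_c$ for some $c$ such that $M_{1-c}$ is trivial or isomorphic to $M_c$.
\item \emph{Merge:} $y\in X$, and $M$ consists of $M_0$, $M_1$ and a new root that queries $y$. The edge labelled $c$ leads from the new root to the root of $M_c$. Nodes common to $M_0$ and $M_1$ are shared.
\end{itemize}
\end{enumerate}
A \emph{refutation} ends in a line with the empty clause. The map of this line is the \emph{final map}.
\end{definition}

Each merge step creates one inner node, and no other step creates any. Hence the number of inner nodes of the final map is at most the number of merge steps.

\begin{definition}[\cite{BBM21,MS24}]
\emph{Existential clause weakening} derives $(C\vee\ell,M)$ from $(C,M)$, for an existential literal $\ell$ with $\ol\ell\notin C$. \emph{Strategy weakening} derives $(C,0)$ or $(C,1)$ from $(C,*)$. The systems $\MResE$, $\MResA$ and $\MResW$ extend $\MRes$ by the first rule, the second rule, and both rules, respectively.
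\end{definition}

\begin{definition}[\cite{CS23}]
A line of $\MResR$ is a pair $(C,h)$ of a clause over $X\cup T$ and a function $h\colon\{0,1\}^X\to\{0,1,*\}$. The axioms are those of $\MRes$, with constant functions. From $(C_0,h_0)$ and $(C_1,h_1)$ one derives $(C,h)$, where $C$ is the resolvent on a pivot $y$ and the following holds.
\begin{itemize}
\item If $y\in X$, then $h(\alpha)=h_{\alpha(y)}(\alpha)$ for all $\alpha$.
\item If $y\in T$, then $h_0$ and $h_1$ agree wherever both differ from $*$, and $h$ is their union as partial functions.
\end{itemize}
\end{definition}

The members of the family $\MResR$ differ only in how $h$ is represented. This does not affect the number of lines, so we treat them as one system.

\section{Lower bounds}\label{sec:lb}

Section~\ref{sec:walk} describes a way of walking down a refutation. We apply it to $\CR_n$ in Section~\ref{sec:CR}, and to refutations with weakening in Sections~\ref{sec:ES} and~\ref{sec:Mon}. Section~\ref{sec:Pairs} treats $\MResR$ by a separate argument.

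\subsection{Following a path of the final merge map}\label{sec:walk}

A \emph{path} of a merge map is any sequence of consecutive edges leading from the root to a sink. It may query a variable several times and receive different answers. Each assignment $\alpha$ to $X$ determines a path $\pi_\alpha$, on which all answers are given by $\alpha$. An edge labelled $c$ that leaves a node querying $x$ \emph{falsifies} the literal on $x$ that is false when $x=c$. An assignment is \emph{compatible} with a path if it gives every queried variable the answer received at its \emph{last} query on the path.

Let $\Pi$ be an $\MResW$ refutation with final map $M$. Let $\pi$ be a path of $M$, and let $\sigma$ be an assignment to $X\cup T$. The \emph{walk} $W(\pi,\sigma)$ visits pairs $(L,p)$, where $L$ is a line of $\Pi$ and $p$ is a node of $\pi$. It starts with the final line and the root of $M$. It stops if $L$ is an axiom or has the trivial map. Otherwise it moves according to the step that derives $L$:
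\begin{itemize}
\item at a weakening step, go to the antecedent and keep $p$;
\item at a select step, go to the $\sigma$-antecedent and keep $p$;
\item at a merge step, advance $p$ along the next edge of $\pi$, and go to the $c$-antecedent, where $c$ is the label of that edge.
\end{itemize}

\begin{lemma}\label{lem:walk}
The walk is well defined. If it visits $(L,p)$ and the map of $L$ is not trivial, then this map is isomorphic to $M[p]$. In particular, the pivot of a merge step is the variable queried at $p$, and if the walk stops at an axiom with a non-trivial map, then $p$ is the sink of $\pi$.
\end{lemma}
\begin{proof}
We use induction along the walk. The claim holds at the start. Clause weakening does not change the map, and the antecedent of a strategy weakening has the trivial map. At a select step, every non-trivial map of an antecedent is isomorphic to the map of the resolvent.

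At a merge step, the root of the map of $L$ queries the pivot. The isomorphism sends this root to $p$. So $p$ is an inner node that queries the pivot, and $\pi$ has a next edge, say with label $c$ and head $p'$. The map of the $c$-antecedent is the part of the map of $L$ reachable through the $c$-edge of the root. It is therefore isomorphic to $M[p']$.
\end{proof}

The next lemma strengthens strategy extraction. The soundness of $\MRes$ concerns only the paths $\pi_\alpha$, whereas the lemma concerns all paths.

\begin{lemma}\label{lem:paths}
Suppose that every clause of $\phi$ contains $z$ or $\ol z$. Let $\pi$ be a path of the final map of an $\MResW$ refutation, let $b$ be the label of its sink, and let $\sigma$ be an assignment to $X\cup T$. Then $b\in\{0,1\}$, and the following hold.
\begin{enumerate}
\item[(a)] In some clause of $\phi_b$, every literal is false under $\sigma$ or is falsified by an edge of $\pi$. This holds even if tautological clauses are allowed in the refutation.
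\item[(b)] If $\sigma$ is compatible with $\pi$, then $\sigma$ falsifies $\phi_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
No axiom has the map $*$, so this label occurs nowhere in the refutation. By Lemma~\ref{lem:walk}, the walk $W(\pi,\sigma)$ stops at an axiom with map $b$, having reached the sink of $\pi$. The clause of this axiom belongs to $\phi_b$.

The walk starts with the empty clause, and each move adds at most one literal. At a select step this literal is false under $\sigma$. At a merge step it is falsified by the edge of $\pi$ being traversed. This proves (a).

For (b), we maintain the following invariant at each visited pair $(L,p)$:
\begin{quote}
if a literal in the clause of $L$ is true under $\sigma$, then its variable is queried on $\pi$ at $p$ or later.
\end{quote}
It holds at the start. Weakening and select steps preserve it, because they keep $p$ and add no true literal.

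Consider a merge step with pivot $x$, at which $p$ advances to $p'$ along an edge labelled $c$. Neither antecedent is tautological, so the resolvent has no literal on $x$. A true literal inherited from the resolvent is thus on a variable other than $x$. That variable is queried at $p$ or later, and hence at $p'$ or later. The only other literal of the $c$-antecedent is the pivot literal. If it is true under $\sigma$, then $\sigma(x)\ne c$. By compatibility, $p$ is then not the last query of $x$, so $x$ is queried at $p'$ or later. The invariant is preserved.

No queries remain at the sink. So $\sigma$ falsifies the axiom at which the walk stops.
\end{proof}

\subsection{The Completion Principle formulas}\label{sec:CR}

These formulas are due to Janota and Marques-Silva. They have short tree-like refutations in $\QRes$ and in $\ExpRes$ \cite{JM15,MS16}.

\begin{definition}[\cite{JM15}]
The formula $\CR_n$ has $X=\{x_{ij}: i,j\in[n]\}$ and $T=\{a_1,\dots,a_n,b_1,\dots,b_n\}$. Its clauses are
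\[
x_{ij}\vee z\vee a_i,\qquad \ol{x_{ij}}\vee\ol z\vee b_j\qquad(i,j\in[n]),
\]
together with $L_A=\ol{a_1}\vee\dots\vee\ol{a_n}$ and $L_B=\ol{b_1}\vee\dots\vee\ol{b_n}$.
\end{definition}

\begin{theorem}\label{thm:CR}
For $n\ge2$, every $\MResA$ refutation of $\CR_n$, and hence every $\MRes$ refutation, has at least $2^n$ lines and at least $2^{n-1}$ merge steps.
\end{theorem}

We first list the lines that can have a simple map. Then, given an assignment to $X$, we choose the values of $T$ according to the last query of the final map. This choice forces the walk into a clause with $n$ variables from $X$.

A \emph{row clause} has the form $\ell_1\vee\dots\vee\ell_n$ with $\ell_i\in\{\ol{a_i},x_{i1},\dots,x_{in}\}$ for each $i$. A \emph{column clause} has the same form with $\ell_j\in\{\ol{b_j},\ol{x_{1j}},\dots,\ol{x_{nj}}\}$ for each $j$.

\begin{lemma}\label{lem:simple}
In an $\MResA$ derivation from $\CR_n$, every line with a simple map is of one of the following kinds:
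\begin{enumerate}
\item[(i)] $L_A$ or $L_B$, with any simple map;
\item[(ii)] $(x_{ij}\vee a_i,\,0)$ or $(\ol{x_{ij}}\vee b_j,\,1)$;
\item[(iii)] a row clause other than $L_A$ with map $0$, or a column clause other than $L_B$ with map $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the derivation. Axioms are of kind (i) or (ii). Strategy weakening applies only to lines of kind (i), and yields such a line.

A resolution step that yields a simple map is a select step, and both its antecedents have simple maps. Its pivot cannot lie in $X$: by induction the $0$-antecedent would have map $0$ and the $1$-antecedent would have map $1$. If the pivot is $a_i$, then the $0$-antecedent is some $(x_{ij}\vee a_i,0)$, and the $1$-antecedent is a row clause. The step replaces $\ol{a_i}$ by $x_{ij}$ in that clause, and the selected map is $0$. The result is of kind (iii). A pivot $b_j$ is handled symmetrically.
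\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
The empty clause does not occur in Lemma~\ref{lem:simple}, so the final map is not simple. Fix any assignment $\alpha$ to $X$, and let $x_{kl}$ be the variable queried by the last inner node of $\pi_\alpha$. Extend $\alpha$ to $\sigma$ by setting
\[
a_k=b_l=1,\qquad a_i=0\quad(i\ne k),\qquad b_j=0\quad(j\ne l).
\]
The walk $W(\pi_\alpha,\sigma)$ always moves to the $\sigma$-antecedent of a resolution step. So $\sigma$ falsifies every clause it visits. Since $n\ge2$, the assignment $\sigma$ satisfies $L_A$ and $L_B$. By Lemma~\ref{lem:simple}, the walk therefore never meets a trivial map, and by Lemma~\ref{lem:walk} it traverses all of $\pi_\alpha$.

The last edge of $\pi_\alpha$ is traversed at a merge step with pivot $x_{kl}$. Let $(C,M')$ be the antecedent entered at that step. Then $M'$ is simple, $C$ contains a literal on $x_{kl}$, and $\sigma$ falsifies $C$. The line is not of kind (i). It is not of kind (ii), because $a_k=b_l=1$. Hence $C$ is a row clause or a column clause.

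If $C$ is a row clause, then its literal for row $k$ is $x_{kl}$. For $i\neq k$, its literal for row $i$ is not $\ol{a_i}$, since that literal is true under $\sigma$. So $C$ consists of literals on $n$ distinct variables of $X$. The same argument applies to a column clause.

Thus every $\alpha$ falsifies a clause on $n$ variables of $X$ that belongs to an antecedent of a merge step. One such clause is falsified by a $2^{-n}$ fraction of all $\alpha$. There are therefore at least $2^n$ such antecedents, and at least $2^{n-1}$ merge steps.
\end{proof}

\subsection{The EdgeSum formulas}\label{sec:ES}

Lemma~\ref{lem:simple} fails once clauses can be weakened, so we need different formulas. The following construction is modelled on the column half of $\CR_n$. It turns any CNF into a QBF that is easy for $\QRes$.

\begin{definition}
Let $G=K_1\wedge\dots\wedge K_m$ be a CNF over $X$. The formula $\Chk(G)$ has $T=\{t_1,\dots,t_m\}$ and the clauses
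\[
K_i\vee z\quad(i\in[m]),\qquad
\ol\ell\vee t_i\vee\ol z\quad(i\in[m],\ \ell\in K_i),\qquad
\ol{t_1}\vee\dots\vee\ol{t_m}\vee\ol z .
\]
\end{definition}

The length of $\Chk(G)$ is linear in that of $G$.

\begin{proposition}\label{prop:upper}
The formula $\Chk(G)$ has tree-like refutations of linear size in $\QRes$ and in $\ExpRes$.
\end{proposition}
\begin{proof}
For each $i$, reduce $K_i\vee z$ to $K_i$. Resolve $K_i$ with the clauses $\ol\ell\vee t_i\vee\ol z$, one for each $\ell\in K_i$, to get $t_i\vee\ol z$. Resolve these $m$ clauses with the long clause to get $\ol z$, and reduce. No line is used twice. The same resolution steps refute $\phi_0\wedge\phi_1$. Here $T$ does not occur in $\phi_0$, so only one copy of $T$ is involved.
\end{proof}

\begin{lemma}\label{lem:last}
Let $\pi$ be a path of the final map of an $\MResW$ refutation of $\Chk(G)$, and let $b$ be the label of its sink. Then $G(\gamma)=b$ for every assignment $\gamma$ to $X$ that is compatible with $\pi$.
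\end{lemma}
\begin{proof}
If $\gamma$ satisfies $G$, then every extension of $\gamma$ satisfies $\phi_0$. If $\gamma$ falsifies $K_i$, then the extension with $t_i=0$ and $t_j=1$ for $j\ne i$ satisfies $\phi_1$. In both cases, Lemma~\ref{lem:paths}(b) rules out $b\ne G(\gamma)$.
\end{proof}

We now choose $G$ so that no small merge map has this property.

\begin{definition}
Let $H=(V,E)$ be a graph on $n\ge 2$ vertices, none of them isolated. Take a variable $x_v$ for each vertex and a variable $y_e$ for each edge. Let $G_H$ be the CNF that contains, for each edge $e=uv$, the four clauses of width three expressing $y_e=x_u\oplus x_v$. We define $\ES(H)=\Chk(G_H)$.
\end{definition}

Let $\mu(H)$ be the largest integer $k$ such that, for every $U\subseteq V$ with $|U|=\lfloor n/2\rfloor$, the edges between $U$ and $V\setminus U$ contain a matching of size $k$. For example, $\mu(H)=\lfloor n/2\rfloor$ for the complete graph.

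\begin{theorem}\label{thm:ES}
Every $\MResW$ refutation of $\ES(H)$ has at least $2^{\mu(H)}$ merge steps. For suitable graphs $H$, this is $2^{\Omega(N)}$, where $N$ is the length of the formula.
\end{theorem}

The idea is to cut the path of each solution of $G_H$ at a point after which half of the vertex variables are still queried. Two paths cut at the same node can be spliced. The spliced path may be inconsistent, but Lemma~\ref{lem:last} applies to it all the same.

\begin{proof}
Let $M$ be the final map. For $a\in\{0,1\}^V$, let $\alpha_a$ be the solution of $G_H$ with $x_v=a_v$ for all $v$, and write $\pi_a$ for its path. By Lemma~\ref{lem:last}, $\pi_a$ ends in a sink labelled $1$.

The path $\pi_a$ queries every $x_v$. Otherwise, flipping $x_v$ in $\alpha_a$ would give an assignment that is compatible with $\pi_a$. This assignment falsifies $G_H$, because $v$ is not isolated, and so it contradicts Lemma~\ref{lem:last}.

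As we move along $\pi_a$, consider the number of distinct vertex variables queried at the current node or later. It falls from $n$ to $0$, by at most one at a time. Choose a node $p(a)$ of $\pi_a$ at which it equals $\lfloor n/2\rfloor$. This is an inner node.

Fix a node $p$ and some $a'$ with $p(a')=p$. Let $S$ be the set of all variables that $\pi_{a'}$ queries at $p$ or later, and let $U=\{v: x_v\in S\}$. Then $|U|=\lfloor n/2\rfloor$. Fix a matching of size $\mu(H)$ between $U$ and $V\setminus U$.

Now let $a$ be any vector with $p(a)=p$. Follow $\pi_a$ up to $p$, and then follow $\pi_{a'}$. This is a path of $M$ whose sink is labelled $1$. Let $\gamma$ agree with $\alpha_{a'}$ on $S$ and with $\alpha_a$ outside $S$. A variable of $S$ has its last query in the second part of the spliced path. Any other variable is queried, if at all, only in the first part. So $\gamma$ is compatible with the spliced path, and by Lemma~\ref{lem:last} it satisfies $G_H$.

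Let $e=uv$ be a matching edge with $u\in U$ and $v\notin U$. Then $\gamma(y_e)=\gamma(x_u)\oplus\gamma(x_v)=a'_u\oplus a_v$. There are two cases.
\begin{itemize}
\item If $y_e\in S$, then $\gamma(y_e)=a'_u\oplus a'_v$. Hence $a_v=a'_v$.
\item If $y_e\notin S$, then $\gamma(y_e)=a_u\oplus a_v$. Hence $a_u=a'_u$.
\end{itemize}
Which case applies does not depend on $a$. So all vectors $a$ with $p(a)=p$ agree with $a'$ on one fixed set of $\mu(H)$ vertices, and there are at most $2^{n-\mu(H)}$ of them. It follows that $M$ has at least $2^{\mu(H)}$ inner nodes. This proves the first statement.

For the second, we use expanders \cite{HLW06,Alon21}. There are constants $d$ and $\varepsilon>0$ such that, for all large $n$, some $n$-vertex graph $H$ of maximum degree at most $d$ has at least $\varepsilon|U|$ edges leaving each set $U$ with $|U|\le n/2$. Choosing edges greedily gives $\mu(H)\ge\varepsilon\lfloor n/2\rfloor/(2d)$. The formula $\ES(H)$ has length $O(|E|)=O(n)$.
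\end{proof}

\subsection{Refutations with tautological clauses}\label{sec:Mon}

Lemma~\ref{lem:paths}(b) depends on the fact that a resolvent does not contain its pivot. One might hope to recover a simulation of $\QRes$ by letting resolution and weakening produce tautologies. We use part (a) of the lemma to show that this is not enough.

\begin{definition}
Let $D$ be a monotone circuit of fan-in two with output node $o$. The formula $\Mon(D)$ has a variable $y_v\in X$ and a variable $t_v\in T$ for each node $v$ of $D$. Its matrix consists of the clauses in the middle column below, each extended by $z$, and the clauses in the right column, each extended by $\ol z$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \phi_0 & \phi_1\\[2pt]
\text{input } v & & \ol{y_v}\vee t_v\\
\text{gate } g=u\wedge v & \ol{y_g}\vee y_u,\quad \ol{y_g}\vee y_v & \ol{t_u}\vee\ol{t_v}\vee t_g\\
\text{gate } g=u\vee v & \ol{y_g}\vee y_u\vee y_v & \ol{t_u}\vee t_g,\quad\ol{t_v}\vee t_g\\
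\text{output } o & y_o & \ol{t_o}
\end{array}
\]
\end{definition}

\begin{theorem}\label{thm:Mon}
The formulas $\Mon(D)$ have linear-size refutations in $\QRes$ and in $\ExpRes$. For a suitable family of circuits $D$, they require $2^{N^{\Omega(1)}}$ merge steps in $\MResW$, even if tautological clauses are allowed.
\end{theorem}

The lower bound follows from a monotone interpolation property.

\begin{lemma}\label{lem:mono}
Suppose that $\Mon(D)$ has an $\MResW$ refutation, possibly with tautological clauses, whose final map has $s\geq 2$ nodes. Then the function computed by $D$ has a monotone circuit of fan-in two and depth $O(\log^2 s)$.
\end{lemma}
\begin{proof}
Let $M$ be the final map, and let $a$ be an input to $D$. Obtain a graph $M_a$ from $M$ as follows: for each input node $v$ of $D$ with $a_v=0$, delete the edges labelled $1$ that leave nodes querying $y_v$. We claim that $D(a)=1$ if and only if a sink of $M$ labelled $1$ is reachable from the root in $M_a$.

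Suppose that $D(a)=1$. Let $\alpha$ give each $y_v$ the value of node $v$ on input $a$. Then $\alpha$ satisfies $\phi_0$, and every literal falsified by an edge of $\pi_\alpha$ is false under $\alpha$. By Lemma~\ref{lem:paths}(a), the sink of $\pi_\alpha$ is labelled $1$. This path survives in $M_a$.

Suppose that $D(a)=0$, and that $M_a$ contains a path $\pi$ to a sink labelled $1$. Let $\sigma$ give both $y_v$ and $t_v$ the value of node $v$ on input $a$. Then $\sigma$ satisfies $\phi_1$. In each clause of $\phi_1$, either a literal on $T$ is true, or the true literal is $\ol{y_v}$ for an input $v$ with $a_v=0$. No edge of $\pi$ falsifies a literal of either kind. This contradicts Lemma~\ref{lem:paths}(a), and the claim follows.

Each entry of the adjacency matrix of $M_a$ is a constant or a variable $a_v$. Reachability is computed by adding the identity matrix and performing $\lceil\log_2 s\rceil$ Boolean squarings. Each squaring is monotone and has depth $O(\log s)$.
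\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Mon}]
In $\QRes$, first reduce $z$ to obtain the clauses of $\phi_0$. Then derive $\ol{y_v}\vee t_v\vee\ol z$ for every node $v$, in topological order. For an input this is an axiom. For a gate $g=u\wedge v$, the clauses for $u$ and $v$ give $\ol{y_u}\vee\ol{y_v}\vee t_g\vee\ol z$. For a gate $g=u\vee v$, they give $\ol{y_u}\vee t_g\vee\ol z$ and $\ol{y_v}\vee t_g\vee\ol z$. In both cases, two resolution steps with the clauses of $\phi_0$ for $g$ finish the derivation. At the output, resolve with $y_o$ and with $\ol{t_o}\vee\ol z$, and reduce. The same resolution steps give an $\ExpRes$ refutation.

Raz and McKenzie \cite{RM99} prove that, for some $\varepsilon>0$, there are monotone functions of $k$ variables that have monotone circuits of polynomial size, but whose monotone circuits of fan-in two all have depth $\Omega(k^{\varepsilon})$. Let $D$ be a polynomial-size monotone circuit for such a function, so that $N=k^{O(1)}$. By Lemma~\ref{lem:mono}, the final map has $s=2^{\Omega(k^{\varepsilon/2})}$ nodes. (A map with one node would make the function constant, by the claim in that proof.) At least $(s-1)/2$ of these are inner nodes.
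\end{proof}

\subsection{The Pairs formulas}\label{sec:Pairs}

In $\MResR$, two lines may compute the same function by reading its inputs in different orders. There is then no single final map to follow, and Lemma~\ref{lem:walk} is not available. We use instead a formula for which the relevant lines can be listed explicitly.

\begin{definition}
$\Pairs_n=\Chk\big((p_1\vee q_1)\wedge\dots\wedge(p_n\vee q_n)\big)$.
\end{definition}

This formula has length $O(n)$. Its axiom lines are
\[
P_i=(p_i\vee q_i,\,0),\qquad(\ol{p_i}\vee t_i,\,1),\qquad(\ol{q_i}\vee t_i,\,1)\qquad(i\in[n]),
\]
and $R=(\ol{t_1}\vee\dots\vee\ol{t_n},\,1)$.

\begin{theorem}\label{thm:Pairs}
Every $\MResR$ refutation of $\Pairs_n$ has at least $\frac{2}{n+2}\,(3/2)^n$ lines.
\end{theorem}

We associate with each of $3^n$ assignments a walk down the refutation that stays among the lines derived with the help of $R$. Once along the way, the walk may have to abandon its assignment. When this happens, the function on the current line is known exactly, and we use it to choose a second assignment that never has to be abandoned. The walk ends at a clause that restricts all coordinates of the original assignment except at most one.

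The variables $p_i,q_i,t_i$ form \emph{block} $i$. A line is \emph{global} if its subderivation uses $R$, and \emph{local} otherwise. A line is \emph{pure} if its subderivation uses no $P_i$, and \emph{impure} otherwise. No axiom has the function $*$, so no function in the derivation takes this value. Consequently, \emph{at a step with pivot in $T$, both antecedents and the resolvent have the same function}.

\begin{lemma}\label{lem:structure}
In an $\MResR$ derivation from $\Pairs_n$, the following hold.
\begin{enumerate}
\item Every local line is, for some $i$, one of the three axioms of block $i$, or one of
\[
(q_i\vee t_i,\ h=p_i),\qquad(p_i\vee t_i,\ h=q_i),\qquad(t_i,\ h=p_i\vee q_i).
\]
\item Every pure line has the constant function $1$. The clause of a pure global line has the form $\ell_1\vee\dots\vee\ell_n$, with $\ell_i\in\{\ol{t_i},\ol{p_i},\ol{q_i}\}$ for each $i$.
\item The function of every impure line is $0$ on the all-zero assignment.
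\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we check that the listed lines are closed under resolution. Lines of different blocks share no variable, and no listed clause contains $\ol{t_i}$. A step on $p_i$ resolves $(\ol{p_i}\vee t_i,1)$ with $P_i$ or with $(p_i\vee t_i,\ h=q_i)$. The results are $(q_i\vee t_i,\ h=p_i)$ and $(t_i,\ h=p_i\vee q_i)$. Steps on $q_i$ are symmetric.

For (2), note that only the axioms $P_i$ contain positive literals on $X$. So every pivot in the subderivation of a pure line lies in $T$, and the function stays $1$. By induction, each step of this subderivation resolves an axiom $\ol{p_i}\vee t_i$ or $\ol{q_i}\vee t_i$ with a clause of the stated form. It replaces $\ol{t_i}$ by $\ol{p_i}$ or $\ol{q_i}$.

For (3), we again use induction. The claim holds for $P_i$. If the pivot lies in $T$, then some antecedent is impure, and the resolvent has the same function. If the pivot lies in $X$, then the $0$-antecedent contains a positive literal on $X$ and so is impure. The resolvent has the same value as that antecedent on the all-zero assignment.
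\end{proof}

Each word $w\in\{\mathsf 0,\mathsf p,\mathsf q\}^n$ defines an assignment $\sigma_w$ by
\[
(p_j,q_j,t_j)=
\begin{cases}
(0,0,0)&\text{if }w_j=\mathsf 0,\\
(1,0,1)&\text{if }w_j=\mathsf p,\\
(0,1,1)&\text{if }w_j=\mathsf q.
\end{cases}
\]
We say that $\ol{t_j}$ \emph{forbids} $w_j=\mathsf 0$, that $\ol{p_j}$ forbids $w_j=\mathsf q$, and that $\ol{q_j}$ forbids $w_j=\mathsf p$.

\begin{lemma}\label{lem:twophase}
For every $\MResR$ refutation of $\Pairs_n$ and every word $w$, the refutation has a pure global line with clause $\ell_1\vee\dots\vee\ell_n$ such that $\ell_j$ forbids the value of $w_j$ for at most one index $j$.
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_w$ and $Z=\{j:w_j=\mathsf 0\}$. Call a literal \emph{exempt} if its variable is $p_j$ or $q_j$ for some $j\in Z$. We walk down from the final line, which is global by Lemma~\ref{lem:structure}(1). We visit only global lines, and stop at the first pure one. The only global axiom is $R$, which is pure. So every line at which we do not stop is an impure resolvent. Note that a local antecedent always belongs to the block of the pivot.

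\smallskip\noindent
\emph{First phase.} We maintain that the current line is global and that all its non-exempt literals are false under $\sigma$. Let the pivot belong to block $j$.
\begin{itemize}
\item If $j\notin Z$, move to the $\sigma$-antecedent. Its non-exempt literals are false. Block $j$ has no exempt literals, and $\sigma$ satisfies all six local clauses of this block. So this antecedent is global.
\item If $j\in Z$ and the pivot is $p_j$ or $q_j$, move to any global antecedent. The pivot literal is exempt.
\item If $j\in Z$, the pivot is $t_j$, and the $0$-antecedent is global, move to it. The pivot literal $t_j$ is false.
\end{itemize}
In the remaining case, the pivot is $t_i$ for some $i\in Z$, and the $0$-antecedent is local. Then the $1$-antecedent is global, and all three lines have the same function $h$. The current line is impure, so $h$ is not the constant $1$, by Lemma~\ref{lem:structure}(3). The local antecedent contains $t_i$, so by Lemma~\ref{lem:structure}(1) the function $h$ is $p_i$, $q_i$ or $p_i\vee q_i$. Let $\sigma'$ be obtained from $\sigma$ by setting $p_i=q_i=t_i=1$. Move to the $1$-antecedent and begin the second phase.

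\smallskip\noindent
\emph{Second phase.} We maintain three conditions: the current line is global, its non-exempt literals are false under $\sigma'$, and its function has value $1$ under $\sigma'$. They hold at the start. Indeed, the clause contains $\ol{t_i}$ and hence not $t_i$, its literals on $p_i$ and $q_i$ are exempt, and $\sigma'$ agrees with $\sigma$ on the other blocks.

From now on, always move to the $\sigma'$-antecedent $L'$. This preserves the second condition. It preserves the third by the resolution rule, whether the pivot is in $X$ or in $T$. Suppose that $L'$ is local, and let $j$ be its block.
\begin{itemize}
\item If $\sigma'(t_j)=1$, then $L'$ does not contain $t_j$, by the second condition. So $L'=P_j$, which violates the third condition.
\item If $\sigma'(t_j)=0$, then $\sigma'$ is zero on all of block $j$. By the third condition and Lemma~\ref{lem:structure}(1), $L'$ is $(\ol{p_j}\vee t_j,1)$ or $(\ol{q_j}\vee t_j,1)$. Its pivot literal is false under $\sigma'$, so the pivot is $t_j$. Then the current line also has the constant function $1$. This contradicts Lemma~\ref{lem:structure}(3), as the current line is impure.
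\end{itemize}
So $L'$ is global, and all three conditions are preserved.

\smallskip
The walk ends at a pure global line, with a clause $\ell_1\vee\dots\vee\ell_n$. Let $j$ be any index, other than $i$ if the second phase was entered. Then $\ell_j$ is exempt or is false under $\sigma$. But a literal that forbids the value of $w_j$ is not exempt and is true under $\sigma$. So $\ell_j$ does not forbid the value of $w_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pairs}]
The clause of a pure global line forbids exactly one of the three values in each coordinate. The number of words that take the forbidden value in at most one coordinate is
\[
2^n+n\,2^{n-1}=(n+2)\,2^{n-1}.
\]
By Lemma~\ref{lem:twophase}, each of the $3^n$ words is counted for some pure global line. So there are at least $3^n/\big((n+2)2^{n-1}\big)$ such lines.
\end{proof}

\section{Relations among proof systems}\label{sec:rel}

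We now combine the lower bounds with Proposition~\ref{prop:upper} and with known results. Simulations are measured by the number of lines.

\begin{theorem}\label{thm:nosim}
None of $\MRes$, $\MResE$, $\MResA$, $\MResW$ and $\MResR$ simulates tree-like $\QRes$ or tree-like $\ExpRes$. Each separation is witnessed by formulas with one universal variable, for which the sizes are $O(N)$ and $2^{\Omega(N)}$.
\end{theorem}
\begin{proof}
The first four systems are subsystems of $\MResW$, so Theorem~\ref{thm:ES} applies to them. For $\MResR$ use Theorem~\ref{thm:Pairs}. Proposition~\ref{prop:upper} gives the upper bounds for both families.
\end{proof}

\begin{corollary}\label{cor:incomp}
Each of $\MRes$, $\MResE$, $\MResA$, $\MResW$ and $\MResR$ is incomparable with each of
\[
\QRes,\quad \QURes,\quad \LDQRes,\quad \LQU,\quad \LQUp,\quad \QCP,\quad \ExpRes,\quad \IR,\quad \IRM.
\]
\end{corollary}
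\begin{proof}
Every system in the displayed list simulates $\QRes$ or $\ExpRes$ \cite{BWJ14,BCMS18,BCJ19}. So Theorem~\ref{thm:nosim} gives one direction.

For the other, all five Merge Resolution systems simulate $\MRes$; for $\MResR$ this is shown in \cite{CS23}. There are families with polynomial-size $\MRes$ refutations that require exponential size in $\QCP$ \cite{BBM21}, in $\LQUp$ \cite{MS24}, and in $\IRM$ \cite{MS24}. Each system in the displayed list is simulated by one of these three \cite{BWJ14,BCJ19}.
\end{proof}

For $\MRes$ itself, the incomparabilities with $\QURes$, $\LQU$, $\LQUp$ and $\QCP$ were known \cite{BBMPS,MS24}. The other five are new. The one with $\LDQRes$ settles the first open question of \cite{BBMPS}, and Theorem~\ref{thm:CR} shows that the candidate proposed there is a witness.

\section{Conclusions and Future Work}\label{sec:concl}

One universal variable suffices to make Merge Resolution exponentially weaker than tree-like Q-resolution on some formulas. The $\QRes$ refutations of $\Chk(G)$ discard $z$ at the outset, and can then combine clauses that were obtained for opposite values of $z$. Merge Resolution has to keep one strategy that serves all branches of the proof. Neither weakening nor semantic comparison of strategies removes the cost of doing so.

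The following questions are not settled here.
\begin{enumerate}
\item Theorem~\ref{thm:ES} uses isomorphism, and Theorem~\ref{thm:Pairs} uses the absence of weakening. Is there a genuine lower bound for $\MResR$ \emph{with} clause weakening? Does that system simulate $\QRes$?
\item Is $\CR_n$ hard for unrestricted $\MResR$? The proof of Theorem~\ref{thm:CR} needs a last query that does not depend on $T$, so it does not carry over.
\item It remains open whether regular $\MRes$ simulates tree-like $\MRes$ \cite{BBMPS}, and whether $\MResE$ and $\MResW$ are closed under restrictions \cite{MS24}. Lemma~\ref{lem:paths} supplies a lower bound method for the latter two systems. To apply it to that question, one would want a version that allows clauses without the universal variable.
\end{enumerate}

\end{document}
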